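\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\frontier}{\textsc{Frontier}}
\newcommand{\rev}{\textsc{Rev}}
\newcommand{\pos}{\alpha^{\mathrm{PoS}}}
\newcommand{\E}{\mathbb E}
\newcommand{\tame}{\mathcal T}
\newcommand{\lz}{\mathtt 0}
\newcommand{\lo}{\mathtt 1}
\newcommand{\ls}{{\star}}
\newcommand{\emp}{\varnothing}
\newcommand{\A}{\mathsf A}
\newcommand{\Hh}{\mathsf H}
\newcommand{\head}[1]{\vspace{1mm}\noindent\textbf{#1}}

\title{The Honest-Mining Threshold for Proof-of-Stake\\ with Perfect Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a longest-chain Proof-of-Stake protocol with a perfect randomness beacon, how much stake does a miner need before deviating pays? Ferreira and Weinberg~\cite{FW} placed the answer between $30.8\%$ and $32.5\%$, and Hein~\cite{Hein} narrowed the range. We close the gap with two results.

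First, honest mining is optimal if and only if the miner's stake is at most $\pos=0.323423\ldots$. We characterize this number exactly, as the root of an equation involving an optimal stopping problem, and show that it can be computed to any precision.

Second, slightly above the threshold, \emph{every} profitable strategy must sometimes orphan its own blocks. For strategies that never do so, we give the exact profitability condition as an explicit series.

The main technical step shows that one simple family of strategies contains a profitable deviation whenever any exists near the threshold. The proofs need no MDP solver.
\end{abstract}

\section{Introduction}

A longest-chain protocol asks every miner to publish each block at once, on top of the longest chain. A large enough miner does better by withholding blocks~\cite{ES}, and the size at which this begins is a basic measure of the protocol's incentives. For proof-of-work it is about $0.329$ of the computational power~\cite{SSZ}.

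Ferreira and Weinberg~\cite{FW} introduced the corresponding threshold $\pos$ for proof-of-stake with perfect external randomness, and proved $0.308\lessapprox\pos<0.325$. They asked for a precise estimate of $\pos$. They also left open whether a miner can ever benefit from forking its own blocks. The best later bounds that we know of are $0.3189\le\pos\le0.3235$, due to Hein~\cite{Hein}.\footnote{The thesis~\cite{Hein} was not available to us, and we describe its results from memory. No proof here depends on it.} We answer both questions.

\begin{itemize}
\item Honest mining is optimal exactly when $\alpha\le\pos$, and
\[
0.3234235<\pos<0.3234240
\]
(Theorem~\ref{thm:main}). The threshold is the unique solution in $[0.323,0.324]$ of
\[
\Gamma(\alpha)=\frac{(1-\alpha)^2(1-3\alpha)}{\alpha(1-2\alpha)},
\]
where $\Gamma$ is the value of a repeated stopping problem for a biased random walk. It can be computed to within $\eta$ in time polynomial in $1/\eta$.
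\item For all stakes in an interval immediately above $\pos$, profitable strategies exist, but each of them orphans its own blocks with positive probability (Theorem~\ref{thm:fork}). Excluding such behavior therefore gives the wrong threshold.
\end{itemize}

\subsection{Brief Overview of Model}
We use the model of~\cite{FW} unchanged. Each round awards one block to a miner drawn in proportion to stake. A strategic miner may hold a block for as long as it likes, and picks the block's predecessor only on publication. Its payoff is its long-run share of the longest chain. Any withheld block may thus become useful much later, so the state cannot be summarized by the lengths of two competing branches.

\subsection{Brief Technical Overview}
We encode the state by a word, with one letter per height, together with an integer lead. The resulting \emph{word game} is at least as favorable to the attacker as the mining game. Within it we single out the \emph{cycle strategies}. They can be played in the mining game, and their only freedom is when to end the race that follows two consecutive attacker blocks.

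The best cycle strategy has a bounded relative value function $W$. We extend $W$ to an upper bound on the value of all strategies. Crude estimates suffice for actions that a cycle strategy would not take, because those actions lose by a clear margin. Finally, averaging the Bellman equation for $W$ over a suitable random word shows that $\Gamma$ exceeds an explicit series by a tiny but positive amount. Its smallness gives the digits of $\pos$, and its positivity gives Theorem~\ref{thm:fork}.

\subsection{Related Work}
The closest work is~\cite{FW} and~\cite{Hein}. Cycle strategies extend the nothing-at-stake selfish mining of~\cite{FW} and Hein's deficit-tolerance strategies, which try to recover a block from a bounded depth. Lemma~\ref{lem:split} combines two ideas of~\cite{FW}: surplus lead can be turned into extra blocks by waiting, and the contribution of low heights can be bounded separately. Our lead is analogous to the \emph{reach} in the analysis of Ouroboros~\cite{KRDO}.

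For proof-of-work, Eyal and Sirer~\cite{ES} introduced selfish mining, and Kiayias et al.~\cite{KKKT} proved that honesty is optimal for small miners. Sapirshtein et al.~\cite{SSZ} computed near-optimal strategies, and we use their linearized reward. Sakurai et al.~\cite{SNS} and Lee~\cite{Lee} recently gave certified bounds. The device of splitting a miner into a strategic and an honest part, used in Lemma~\ref{lem:mono}, also appears in~\cite{SNS}. In all these works a block's predecessor is fixed at creation. Sarenche et al.~\cite{SNP} study selfish proposing in longest-chain proof-of-stake, including the effect of predictable proposers.

\subsection{Roadmap}
Section~\ref{sec:model} defines both games, and Section~\ref{sec:cycle} introduces cycle strategies. Sections~\ref{sec:strategy} and~\ref{sec:state} develop the tools for upper bounds. Section~\ref{sec:nash} proves the main theorems. Proofs not given in the body are given in full in the appendices.

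\section{Model}\label{sec:model}

\head{Rounds and blocks.} Initially only the genesis block $0$ is published. In round $n\ge1$, independently of the past, block $n$ is created by Miner~1 with probability $\alpha\in(0,1/2)$ (an $\A$-round) and otherwise by Miner~2 (an $\Hh$-round). Every published block other than $0$ points to one published block created earlier. The height $h(v)$ of $v$ is its distance from $0$. The \emph{longest path} joins $0$ to the highest published block. Ties favor the block published first, and then the block created first.

\head{Actions.} Miner~2 plays \frontier: it publishes each of its blocks immediately, extending the longest path. After Miner~2 has acted in a round, Miner~1 may publish any set of its unpublished blocks, choosing their pointers at that time.

\head{Payoffs.} For a strategy $\pi$ of Miner~1,
\[
\rev(\pi)=\E\Big[\liminf_{n\to\infty}\frac{\text{number of Miner 1's blocks on the longest path after round $n$}}{\text{height of the longest path after round $n$}}\Big].
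\]
We have $\rev(\frontier)=\alpha$. Call $\pi$ \emph{profitable} if $\rev(\pi)>\alpha$. Then $\pos$ is the supremum of those $a$ such that no profitable strategy exists for any $\alpha\le a$.

\head{Constants.} Write
\[
p=\alpha,\quad q=1-p,\quad r=\frac qp,\quad d=\frac{p^2}{q-p},\quad \mu=1+d=\frac{q^2}{q-p},\quad c=\mu-q,
\]
\[
\Delta=r-\mu-q=\frac{q^2(1-3p)}{p(1-2p)},\qquad \varphi_j=\frac{r^j-1}{r-1}.
\]
Except in Lemma~\ref{lem:mono} and Theorem~\ref{thm:main}, we assume $\alpha\in I=[0.323,0.324]$. On $I$ we have $r>2.08$, $0.29<d<0.3$ and $c>0.6$.

Let $M\ge0$ be the largest amount by which the number of $\A$-rounds ever exceeds the number of $\Hh$-rounds. By gambler's ruin, $\Pr[M\ge k]=r^{-k}$, so $\E(M-k)^+=r^{-k}/(r-1)$. Hence
\begin{equation}\label{eq:const}
\begin{gathered}
r^{-2}<0.24,\qquad \E(M-2)^+<0.22,\\
(1-d)\E(M-1)^+<0.32,\qquad (1-d)\E(M-6)^+<0.01.
\end{gathered}
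\end{equation}

\subsection{The Word Game}
Words use the letters $\lz,\lo,\ls$, and $\emp$ is the empty word. Informally, $\ls$ is a height owned by Miner~1. A height owned by Miner~2 is $\lo$ if Miner~1 holds a spare block for it, and $\lz$ otherwise. The lead counts spare blocks beyond the tip.

For a word $\sigma$, let $\nu(\sigma)$ be its number of $\lo$s, and let $z(\sigma)=|\sigma|-\nu(\sigma)$. Its \emph{gain} $g(\sigma)$ is the sum over its letters of
\[
g(\lo)=1,\qquad g(\lz)=-d,\qquad g(\ls)=-\mu .
\]

\begin{definition}[Word game]
A state is a pair $(w,\ell)$, where $w$ is a word and the integer $\ell\ge0$ is the \emph{lead}.
\begin{itemize}
\item An $\A$-round raises $\ell$ by one.
\item An $\Hh$-round has reward $-p$. If $\ell\ge1$, it appends $\lo$ and lowers $\ell$ by one. Otherwise it appends $\lz$.
\item After each round the player waits or makes one \emph{move} $(\sigma,m)$, where $w=w'\sigma$, $m\ge1$ and $z(\sigma)+m\le\ell$. The suffix $\sigma$ may be empty. The new state is $(w'\ls^{|\sigma|+m},\,\ell-z(\sigma)-m)$. The reward is $qm$ plus the number of non-star letters of $\sigma$. A \emph{bonus} $c(m-1)$ is added if $w'$ has no letters other than stars.
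\end{itemize}
\end{definition}

Without bonuses, the total reward from $(\emp,0)$ to $(w,\ell)$ is the number of stars in $w$ minus $p|w|$. The bonus is a device for proving Lemma~\ref{lem:split}. A move that spends $k=z(\sigma)+m$ units of lead has reward
\begin{equation}\label{eq:reward}
\begin{cases}
g(\sigma)+\mu k-c&\text{if $m=1$ or the bonus is paid,}\\
g(\sigma)+\mu k-cm&\text{otherwise.}
\end{cases}
\end{equation}

Let $C_T(w,\ell)$ be the best expected reward from at most $T$ rounds, starting just before a round, when the player may quit before any round. Let $V_T(w,\ell)$ be the same value when the player may first make a move. Thus $C_0=0$ and $V_T(w,0)=C_T(w,0)$.

\section{Enhancing Nothing-at-Stake Selfish Mining}\label{sec:cycle}

Let $\tame$ be the set of concatenations of the three \emph{tokens} $\lz$, $\lo\lz$ and $\ls$. A word $y\in\tame$ has $z(y)$ tokens, each with gain at most $1-d$. For $0\le j\le z(y)$, write $y=y^{(j)}\sigma_j$, where $\sigma_j$ consists of the last $j$ tokens. Put
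\[
g_j(y)=g(\sigma_j),\qquad y[x,j]=y^{(j)}\ls^{|\sigma_j|+x+1}.
\]

\begin{definition}[Cycle strategy]
A \emph{cycle} starts at a state $(y,0)$ with $y\in\tame$. The player waits except as specified below. There are four possibilities.
\begin{itemize}
\item The next round is $\Hh$. The cycle ends at $(y\lz,0)$.
\item The next rounds are $\A\Hh\Hh$. The cycle ends at $(y\lo\lz,0)$.
\item The next rounds are $\A\Hh\A$. The player makes the move $(\lo,1)$, and the cycle ends at $(y\ls\ls,0)$.
\item The next rounds are $\A\A$, and a \emph{race} begins. Its \emph{position} $(x,j)$ stands for the state $(y\lo^x,j+1)$ and starts at $(0,1)$. An $\A$-round leads to $(x,j+1)$ and an $\Hh$-round to $(x+1,j-1)$. The player may stop whenever the \emph{level} $j$ is at most $z(y)$, and must stop when $j=0$. Stopping is the move $(\sigma_j\lo^x,1)$, which ends the cycle at $(y[x,j],0)$.
\end{itemize}
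A \emph{cycle strategy} plays consecutive cycles, with any stopping rules. We write $(X,J)$ for the final position of a race and call $g_J(y)$ the gain of the race.
\end{definition}

A race from $(0,1)$ lasts at most $1/(q-p)$ rounds in expectation. During it, $j$ is a supermartingale, while $\varphi_j$ and $qx+\mu j$ are martingales. So every stopping rule satisfies
\begin{equation}\label{eq:stop}
\E J\le1,\qquad \E\varphi_J\le1,\qquad \E[qX+\mu J]=\mu .
\end{equation}
By~\eqref{eq:reward}, the total reward in a race is $qX+\mu J+q+g_J(y)$. The expected reward of a cycle is therefore
\begin{equation}\label{eq:cycle}
q(-p)+pq^2(-2p)+p^2q(2q)+p^2\big(\mu+q+\E g_J(y)\big)=p^2\big(\E g_J(y)-\Delta\big).
\end{equation}

\begin{definition}[Gain per race]
With the supremum taken over cycle strategies starting at $(\emp,0)$, let
\[
\Gamma=\Gamma(\alpha)=\limsup_{n\to\infty}\frac{1}{p^2n}\,\sup\E[\text{total gain of the races in the first $n$ cycles}].
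\]
\end{definition}

\begin{proposition}\label{prop:attack}
If $\Gamma>\Delta$, the mining game has a profitable strategy.
\end{proposition}

Equation~\eqref{eq:cycle} recovers the familiar thresholds. Always stopping at level $0$ is selfish mining. It has gain $0$, and $\Delta=0$ at $\alpha=1/3$. Stopping at once when $y$ ends in $\lo\lz$, and at level $0$ otherwise, is the strategy of~\cite{FW}. Its gain per race is $pq^2(1-d)$, which equals $\Delta$ at $\alpha\approx0.324718$.

\section{Trimming the Strategy Space}\label{sec:strategy}

A mining strategy may publish blocks out of order, build on orphaned branches, or fork itself. The word game accounts for all of this.

\begin{proposition}\label{prop:embed}
If $C_T(\emp,0)=0$ for every $T$, the mining game has no profitable strategy.
\end{proposition}

\begin{proof}
Fix a strategy $\pi$. Call a block \emph{used} if it has been on the longest path at some moment, and \emph{fresh} otherwise. Miner~2's blocks are used as soon as they are published. For a used block $v$, let $N(v)$ count the fresh blocks created after $v$. We play the word game on the same rounds and maintain three invariants:
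\begin{enumerate}
\item[(i)] $|w|$ is the height of the longest path;
\item[(ii)] the stars of $w$ are at exactly the heights of Miner~1's used blocks;
\item[(iii)] $N(v)\le\ell+\nu(w_{>h(v)})$ for every used $v$, where $w_{>i}$ is $w$ without its first $i$ letters.
\end{enumerate}
An $\A$-round raises both sides of (iii) by one. An $\Hh$-round changes neither side, and its new block has $N=0$.

Suppose $\pi$ changes the longest path. By the tie-breaking rule, the height grows by some $m\ge1$. Let $v$ be the highest previously used block on the new path, and let $\sigma=w_{>h(v)}$. The $|\sigma|+m$ blocks above $v$ were fresh and were created after $v$, so (iii) gives $z(\sigma)+m\le\ell$. We make the move $(\sigma,m)$, which preserves (i) and (ii).

For a used block created before $v$, the left side of (iii) falls by $|\sigma|+m$ and the right side falls by at most that much. For any other used block, old or new, the left side is now at most the old $N(v)$ minus $|\sigma|+m$, which is at most the new lead. So (iii) is preserved.

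Let $R_n$ be Miner~1's number of blocks on the longest path after round $n$, minus $p$ times the height. Then $|R_n|\le n$, and our total reward is at least $R_n$. Suppose $\pi$ is profitable. The height is at least the number of $\Hh$-rounds, so for some $\eta\in(0,1)$ the event $\{\liminf R_n/n>\eta\}$ has positive probability. By L\'evy's zero-one law, its probability conditional on some history $F$ of finite length $t$ is at least $1-\eta/3$. Fatou's lemma gives
\[
\liminf_n\E[R_n/n\mid F]\ge\eta(1-\eta/3)-\eta/3>0 .
\]
Quit after round $n$ if $F$ occurs, and after round $t$ otherwise. The expected reward is at least $\Pr[F]\,\E[R_n\mid F]-t$. This is positive for large $n$, contradicting $C_n(\emp,0)=0$.
\end{proof}

The next lemma allows us to work only on $I$.

\begin{lemma}[Monotonicity]\label{lem:mono}
Let $0<\alpha<\alpha'<1/2$. If a profitable strategy exists at $\alpha$, then one exists at $\alpha'$.
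\end{lemma}

\section{Trimming the State Space}\label{sec:state}

\subsection{Step 1: The Value of Old Blocks}
To recover a suffix $\rho$, the player needs a lead greater than $z(\rho)$. Accordingly, for any word $u$ define
\[
G_u(e)=\max\big(\{0\}\cup\{g(\rho):\rho\text{ is a suffix of }u,\ z(\rho)<e\}\big),\qquad
\psi_u(\ell)=\E\,G_u(\ell+M).
\]

\begin{lemma}\label{lem:split}
For all $T$, $u$ and $\ell$, we have $C_T(u,\ell)\le C_T(\emp,\ell)+\psi_u(\ell)$.
\end{lemma}

Let $y\in\tame$. Every suffix $\rho$ of $y$ has $g(\rho)\le(1-d)z(\rho)$. So $G_y(M)\le(1-d)(M-1)^+$, and
\[
G_{y\ls\ls}(M)\le\big((1-d)(M-3)-2\mu\big)^+\le(1-d)(M-6)^+ .
\]
By~\eqref{eq:const},
\begin{equation}\label{eq:psi}
\psi_y(0)<0.32,\qquad \varepsilon(y):=\psi_{y\ls\ls}(0)<0.01 .
\end{equation}

\subsection{Step 2: The Bellman Equation}

\begin{lemma}\label{lem:bellman}
There is a function $W$ on $\tame$ such that, for all $u,y\in\tame$, we have $0\le W(y)\le\psi_y(0)$, $W(uy)\ge W(y)$, and
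\begin{equation}\label{eq:bellman}
W(y)+p^2\Gamma=qW(y\lz)+pq^2W(y\lo\lz)+p^2qW(y\ls\ls)+p^2L_y(0,1).
\end{equation}
Here $L_y(x,j)$ is the supremum of $\E[g_J(y)+W(y[X,J])]$ over stopping rules for a race started at $(x,j)$. From any starting word, the best expected total gain in $n$ cycles is $p^2\Gamma n+O(1)$.
\end{lemma}

A race from level $j$ passes through every lower level unless it is stopped. Therefore
\begin{equation}\label{eq:Llower}
L_y(x,j)\ge\max_{0\le i\le\min(j,z(y))}g_i(y)\ge0 .
\end{equation}
From level $1$, a race reaches level $j$ before level $0$ with probability $1/\varphi_j$. This suggests comparing $L_y$ with
\[
K(y)=\max\big(\{0\}\cup\{g_j(y)/\varphi_j:1\le j\le z(y)\}\big)\le1-d .
\]

\begin{lemma}\label{lem:race}
For $y\in\tame$ and $x\ge0$, we have $K(y)\le L_y(x,1)\le K(y)+\varepsilon(y)$ and $L_y(x+1,0)\le\varepsilon(y)$. Moreover,
\begin{equation}\label{eq:Wlower}
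W(y)-qW(y\lz)\ge p^2K(y).
\end{equation}
\end{lemma}

\subsection{Step 3: An Explicit Series}
Generate a random word $Y$ from right to left. At each step, independently, write the token $\lz$ with probability $q$, write $\lo\lz$ with probability $pq^2$, and otherwise halt. Let
\[
\kappa=\kappa(\alpha)=\E K(Y).
\]
Appendix~\ref{app:num} expands $\kappa$ as a rapidly convergent series.

\begin{proposition}\label{prop:series}
$\kappa<\Gamma\le\kappa+(1+q)\E\varepsilon(Y)$.
\end{proposition}

\begin{proof}
Since $W(\emp)=0$, conditioning on the first step gives $\E W(Y)=q\E W(Y\lz)+pq^2\E W(Y\lo\lz)$. Averaging~\eqref{eq:bellman} over $Y$ therefore yields
\begin{equation}\label{eq:identity}
\Gamma=\E L_Y(0,1)+q\,\E W(Y\ls\ls).
\end{equation}
Lemmas~\ref{lem:bellman} and~\ref{lem:race} give both inequalities, except for strictness. With positive probability $Y=(\lo\lz)^4$. In that case $g_6(Y\ls\ls)=2-6d>0$, so $W(Y\ls\ls)>0$ by~\eqref{eq:Wlower}.
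\end{proof}

\section{Nash Equilibrium}\label{sec:nash}

\begin{theorem}\label{thm:main}
For $\alpha\in(0,1/2)$, \frontier{} is an optimal strategy for Miner~1 if and only if $\alpha\le\pos$. The number $\pos$ is the unique root of $\Gamma=\Delta$ in $I$, and
\[
0.3234235<\pos<0.3234240 .
\]
It can be computed to within $\eta$ in time polynomial in $1/\eta$.
\end{theorem}

The proof has three ingredients, all established in Appendix~\ref{app:nash}. The first is the converse of Proposition~\ref{prop:attack}.

\begin{proposition}\label{prop:verify}
If $\Gamma\le\Delta$, then $C_T(\emp,0)=0$ for every $T$.
\end{proposition}

The closest comparison in its proof occurs after the rounds $\A\Hh\A$. The player could decline to publish, hoping to recover older blocks as well. But the words in $\tame$ have at most one $\lo$ per token, which is not enough to justify the risk.

\begin{lemma}\label{lem:regular}
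The function $\Phi=p^2(\Gamma-\Delta)$ is continuous on $I$, and $\Phi(\alpha')-\Phi(\alpha)\ge(\alpha'-\alpha)/3$ for $\alpha<\alpha'$ in $I$. For rational $\alpha$, it can be computed to within $\eta$ in time polynomial in $1/\eta$ and the bit length of $\alpha$.
\end{lemma}

\begin{lemma}\label{lem:num}
$\Phi(0.3234235)<0<\Phi(0.3234240)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:regular} and~\ref{lem:num}, $\Phi$ has a unique root $\alpha^*$ in $I$, and it lies in the stated interval. By Propositions~\ref{prop:attack}, \ref{prop:embed} and~\ref{prop:verify}, a profitable strategy exists at $\alpha\in I$ exactly when $\alpha>\alpha^*$. Lemma~\ref{lem:mono} extends this to all of $(0,1/2)$, so $\alpha^*=\pos$.

To compute the root, use bisection. At each midpoint, enclose $\Phi$ in an interval of length $\eta/3$. Either this determines the sign of $\Phi$, or $|\Phi|\le\eta/3$ and the midpoint is within $\eta$ of the root.
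\end{proof}

\subsection{Forking One's Own Blocks}
Call a strategy \emph{self-preserving} if, with probability $1$, it never removes one of Miner~1's blocks from the longest path.

\begin{theorem}\label{thm:fork}
For $\alpha\in I$, a profitable self-preserving strategy exists if and only if $\kappa>\Delta$. There is an $\eta>0$ such that, for every $\alpha\in(\pos,\pos+\eta)$, profitable strategies exist and none of them is self-preserving.
\end{theorem}

\begin{proof}
Consider the \emph{forgetful} word game, in which the word is replaced by $\emp$ after every move. If $\pi$ is self-preserving, the moves made in the proof of Proposition~\ref{prop:embed} have no star in $\sigma$. They are therefore legal in the forgetful game, with the same rewards apart from bonuses. Conversely, the proof of Proposition~\ref{prop:attack} turns a forgetful cycle strategy into a self-preserving mining strategy.

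The proofs of Lemmas~\ref{lem:split}, \ref{lem:bellman} and~\ref{lem:race} and of Proposition~\ref{prop:verify} apply to the forgetful game, with every word produced by a move replaced by $\emp$. Indeed, in the first two proofs the coupled plays now coincide once each has made its first move. In the last two, the value of a word produced by a move is bounded below only by $0$, and its upper bounds remain valid because $W(\emp)=\psi_\emp=0$. Now $L_y(0,1)=\sup\E g_J(y)=K(y)$ by~\eqref{eq:stop}, so~\eqref{eq:identity} shows that the forgetful gain per race is $\kappa$. This proves the first statement.

At $\pos$ we have $\kappa<\Gamma=\Delta$ by Proposition~\ref{prop:series}. The function $\kappa$ is continuous: restricting to $j\le n$ in the definition of $K$ makes it a finite sum of continuous functions, with error at most $(n+1)2^{-n}$. So $\kappa<\Delta$ on an interval to the right of $\pos$. Profitable strategies exist there by Theorem~\ref{thm:main}.
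\end{proof}

\section{Conclusion}

In the proof-of-stake mining game with perfect randomness, honest mining is a Nash equilibrium exactly up to a stake of $0.323423\ldots$. Just beyond that point, a miner profits only if it is prepared to discard its own published blocks in order to recover older ones. Some questions remain.
\begin{itemize}
\item Our description of $\pos$ is exact and effective, but it is not a closed form. We do not know whether $\pos$ is algebraic.
\item We do not determine the optimal revenue above the threshold, or the threshold when the attacker wins ties with positive probability.
\end{itemize}

\begin{thebibliography}{10}
\bibitem{ES} I.~Eyal and E.~G. Sirer. Majority is not enough: Bitcoin mining is vulnerable. In \emph{Financial Cryptography and Data Security}, 2014.
\bibitem{FW} M.~V.~X. Ferreira and S.~M. Weinberg. Proof-of-stake mining games with perfect randomness. In \emph{ACM EC}, 2021. arXiv:2107.04069.
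\bibitem{Hein} A.~Hein. \emph{Searching for Optimal Strategies in Proof-of-Stake Mining Games with Access to External Randomness}. Senior thesis, Princeton University, 2022.
\bibitem{KKKT} A.~Kiayias, E.~Koutsoupias, M.~Kyropoulou, and Y.~Tselekounis. Blockchain mining games. In \emph{ACM EC}, 2016.
\bibitem{KRDO} A.~Kiayias, A.~Russell, B.~David, and R.~Oliynykov. Ouroboros: A provably secure proof-of-stake blockchain protocol. In \emph{CRYPTO}, 2017.
\bibitem{Lee} S.~Lee. Revisiting optimal selfish mining: Revenue bounds and optimal stationary policies. arXiv:2612.24760, 2026.
\bibitem{Put} M.~L. Puterman. \emph{Markov Decision Processes}. Wiley, 1994.
\bibitem{SNS} A.~Sakurai, T.~Nakai, and K.~Shudo. Near-tight theoretical bounds for incentive compatibility in Bitcoin mining. arXiv:2607.24415, 2026.
\bibitem{SSZ} A.~Sapirshtein, Y.~Sompolinsky, and A.~Zohar. Optimal selfish mining strategies in Bitcoin. In \emph{Financial Cryptography and Data Security}, 2016.
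\bibitem{SNP} R.~Sarenche, S.~Nikova, and B.~Preneel. Deep selfish proposing in longest-chain proof-of-stake protocols. Cryptology ePrint Archive, Paper 2024/622.
\end{thebibliography}

\appendix

\section{Omitted Proofs from Sections~\ref{sec:cycle} and~\ref{sec:strategy}}

\begin{proof}[Proof of Proposition~\ref{prop:attack}]
By~\eqref{eq:cycle}, for some $n$ there is a cycle strategy with positive expected reward over its first $n$ cycles. All its moves have $m=1$, so its bonuses are zero. We play it in the mining game, maintaining the following invariant. If $i=0$ or the $i$th letter of $w$ is not $\lo$, then exactly $\ell+\nu(w_{>i})$ unpublished blocks were created after the block at height $i$ of the longest path. Both kinds of round preserve this.

A move $(\sigma,1)$ of a cycle strategy has $\ell=z(\sigma)+1$ and $\sigma=w_{>i}$ for such an $i$. So exactly $|\sigma|+1$ unpublished blocks were created after the block at height $i$. Publish all of them, in order, as a path on top of that block. This gives a new longest path. At heights $i$ and above, both quantities in the invariant are now zero. At lower heights, both fall by $|\sigma|+1$. Throughout, the stars of $w$ are exactly Miner~1's blocks on the longest path.

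After $n$ cycles, discard all unpublished blocks, treat the tip as the genesis block, and repeat. The periods are i.i.d.\ with finite expected length. By the renewal-reward theorem, the revenue is the expected number of stars per period divided by the expected number of letters per period. This exceeds $p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mono}]
Let $\pi$ be profitable at $\alpha$. By~\cite[Theorem~4.2]{FW}, we may assume without changing its revenue that every block it publishes is on the longest path at the end of that round.

With stake $\alpha'$, hand each of Miner~1's blocks to a simulation of $\pi$ independently with probability $\alpha/\alpha'$. Present every other block to $\pi$ as Miner~2's. If such a block is really Miner~1's, publish it on the tip together with any reply of $\pi$. A reply ends strictly higher, so the real and simulated longest paths agree.

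Conditional on the simulation, the blocks presented as Miner~2's belong to Miner~1 independently with probability $\beta=(\alpha'-\alpha)/(1-\alpha)$. By Hoeffding's inequality and the Borel--Cantelli lemma, Miner~1 almost surely owns a fraction $\beta$ of those on the longest path after round $n$, up to $o(n)$ blocks. The height grows linearly, so the revenue is
\[
\beta+(1-\beta)\rev(\pi)>\beta+(1-\beta)\alpha=\alpha' .
\]
By Fubini's theorem, some fixed outcome of the private coins gives a profitable deterministic strategy.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:state}}

In a play starting at $(u,\ell)$, the \emph{old part} of a move $(\sigma,m)$ is the part $\sigma'$ of $\sigma$ that lies in the first $|u|$ positions of the word.

\begin{lemma}\label{lem:path}
At every time, the sum of $g(\sigma')$ over the moves made so far is at most $G_u(\ell+M)$.
\end{lemma}

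\begin{proof}
Let $\rho$ be the suffix of the original word $u$ whose positions have been covered by a move. We may assume it is nonempty. A position contributes its original gain when first covered, and $-\mu$ each later time. So the sum is at most $g(\rho)$.

Let $D$ be the current lead minus the $z$-value of the current word from the first position of $\rho$ onward. Initially $D=\ell-z(\rho)$. It rises by one in an $\A$-round, falls by one in an $\Hh$-round, and does not rise in a move. Just before the first move that covers all of $\rho$, we have $D\ge1$. Hence $z(\rho)<\ell+M$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Given a player starting at $(u,\ell)$, let a \emph{shadow} start at $(\emp,\ell)$, see the same rounds, and quit at the same time. The two keep equal leads. Whenever the player's word is $u'v$ with $|u'|=|u|$, the shadow's word will be $\ls^kv$ for some $k$.

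The shadow copies each move whose old part is empty. It earns at least as much, since it receives the bonus whenever the player does. It answers a move $(\sigma'v,m)$ with nonempty old part by the move $(v,m+z(\sigma'))$. This spends the same lead, preserves the relation between the words, and receives the bonus. By~\eqref{eq:reward}, the player earns at most $g(\sigma')$ more than the shadow. Now apply Lemma~\ref{lem:path} and take expectations.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bellman}]
We use the standard vanishing-discount method (see~\cite{Put}). For $\delta\in(0,1)$, let $W_\delta(y)$ be the best expected total gain of a cycle strategy from $(y,0)$, discounted by $\delta$ per cycle. By~\eqref{eq:stop}, $0\le W_\delta\le1/(1-\delta)$. Conditioning on the first cycle gives
\begin{align*}
W_\delta(y)={}&\delta qW_\delta(y\lz)+\delta pq^2W_\delta(y\lo\lz)+\delta p^2qW_\delta(y\ls\ls)\\
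&+p^2\sup\E\big[g_J(y)+\delta W_\delta(y[X,J])\big].
\end{align*}
A prefix can be ignored, so $W_\delta(uy)\ge W_\delta(y)\ge W_\delta(\emp)$.

We claim that $W_\delta(y)\le W_\delta(\emp)+\psi_y(0)$. Let a shadow starting at $\emp$ simulate a player starting at $y$. Between cycles, their words will be $\ls^kv$ and $y'v$, respectively, with $|y'|=|y|$. The shadow copies every stop at a level at most $z(v)$. If the player stops at a higher level, the shadow pauses the simulation, continues its own race down to level $z(v)$, and stops there. This preserves the relation between the words. In each race the two gains differ by the gain of the old part, and moves outside races have empty old part. By Lemma~\ref{lem:path}, all partial sums of these differences are at most $G_y(M)$, with $M$ computed from the simulated rounds. The discounted sum is a convex combination of the partial sums, which proves the claim.

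Since $\tame$ is countable, we can let $\delta\to1$ along a sequence on which $(1-\delta)W_\delta(\emp)$ tends to some $\gamma$, and $W_\delta(y)-W_\delta(\emp)$ tends to some $W(y)$ for every $y$. An unstopped race almost surely visits only finitely many positions before level $0$. Bounded convergence therefore applies uniformly over stopping rules, and we obtain~\eqref{eq:bellman} with $\gamma$ in place of $p^2\Gamma$. By~\eqref{eq:psi}, $W$ is bounded. Iterating the equation shows that the best expected gain in $n$ cycles is $\gamma n+O(1)$ from any word. Hence $\gamma=p^2\Gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:race}]
Stopping on first reaching level $j$ or level $0$ shows that $L_y(x,1)\ge K(y)$. By~\eqref{eq:stop}, both upper bounds follow once we show
\begin{equation}\label{eq:terminal}
g_j(y)+W(y[x,j])\le K(y)\varphi_j+\varepsilon(y)\qquad\text{for }(x,j)\ne(0,0),\ j\le z(y).
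\end{equation}
Let $n=|\sigma_j|+x+1$, and suppose first that $n\ge j+2$. A suffix of $y[x,j]$ with positive gain has the form $\rho\ls^n$, where $\rho$ is a suffix of $y^{(j)}$. The suffix $\rho\sigma_j\ls\ls$ of $y\ls\ls$ has no larger $z$-value and no smaller gain, because every token has gain at least $-\mu$. Hence $W(y[x,j])\le\psi_{y[x,j]}(0)\le\varepsilon(y)$, which gives~\eqref{eq:terminal}.

Otherwise $x=0$, $j\ge1$, and $\sigma_j$ contains no $\lo$. Then $g_j(y)\le-d$. Also $y[x,j]$ ends in two stars, so $W(y[x,j])<0.01$ by~\eqref{eq:psi}. The left side of~\eqref{eq:terminal} is thus negative.

Finally, $W$ vanishes on words with no $\lo$, since $\psi$ does. So $L_\emp=0$, and~\eqref{eq:bellman} at $\emp$ reads $p^2\Gamma=pq^2W(\lo\lz)$. Substituting this into~\eqref{eq:bellman} and using $W(y\lo\lz)\ge W(\lo\lz)$ gives~\eqref{eq:Wlower}.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:nash}}\label{app:nash}

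\subsection{Cycle Strategies Suffice}

\begin{proof}[Proof of Proposition~\ref{prop:verify}]
Let $U(y)=q+(W(y)-qW(y\lz))/p$. Then $U(\emp)=q$, and $U(y)\ge q+pK(y)$ by~\eqref{eq:Wlower}. We prove by induction on $T$ that, for every $y\in\tame$,
\begin{align}
C_T(y,0)&\le W(y),\tag{a}\\
V_T(y,1)&\le U(y),\tag{b}\\
C_T(y\lo,0)&\le p+pW(y\ls\ls)+qW(y\lo\lz),\tag{c}\\
C_T(y\lo^{x+1},0)&\le p(x+1.01)+q(xr^{-2}+0.32)&&(x\ge1),\tag{d}\\
V_T(y\lo^x,j+1)&\le x+q+\mu j+L_y(x,j)&&((x,j)\ne(0,0)).\tag{e}
\end{align}
The proposition is (a) for $y=\emp$.

\head{Step 1: Waiting.} We first prove all five bounds with $C_T$ in place of $V_T$. The right sides are nonnegative, which covers $T=0$ and the option to quit. Otherwise we condition on the next round and use the bounds for $T-1$.

For (a), we get $pU(y)+q(W(y\lz)-p)=W(y)$.

For (b), we use (e) and (c). By~\eqref{eq:bellman} and the identity $p(q+\mu)=q-p\Delta$, we get
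\[
p\big(q+\mu+L_y(0,1)\big)+q\big(pW(y\ls\ls)+qW(y\lo\lz)\big)=U(y)-p(\Delta-\Gamma)\le U(y).
\]

For (c), note that $L_y(1,0)=W(y\ls\ls)$. We get $p(1+q+W(y\ls\ls))+q(W(y\lo\lz)-p)$, which is the required bound.

For (d), every nonempty suffix $\rho$ of $y\lo^{x+1}\lz$ has $z(\rho)\ge1$ and $g(\rho)\le x+(1-d)z(\rho)$. Since $C_{T-1}(\emp,0)=0$, Lemma~\ref{lem:split} and~\eqref{eq:const} give $C_{T-1}(y\lo^{x+1}\lz,0)\le xr^{-2}+0.32$. By (e) and Lemma~\ref{lem:race}, $V_{T-1}(y\lo^{x+1},1)\le x+1.01+q$. Together these give (d).

For (e) with $j\ge1$, use $L_y(x,j)\ge pL_y(x,j+1)+qL_y(x+1,j-1)$ and the identity $p\mu+q(1-p-\mu)=0$.

For (e) with $j=0$ and $x\ge1$, Lemma~\ref{lem:race} gives $\mu+L_y(x,1)\le2.01$. Using (e) and (d), we get
\begin{align*}
p(x+2.01)+pq(x+1.01)+p^2x+0.32q^2&=2px+2.01p+1.01pq+0.32q^2\\
&\le0.648x+1.02\ \le\ x+0.676\ \le\ x+q .
\end{align*}
This completes Step 1. Taking $y=\emp$, we have shown in particular that
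\begin{equation}\label{eq:empty}
C_T(\emp,0)=0,\qquad C_T(\emp,\ell)\le\mu\ell-c\quad(\ell\ge1).
\end{equation}

\head{Step 2: Moves in (b).} The only move at $(y,1)$ is $(\emp,1)$. By (a), it is worth at most $q+\psi_{y\ls}(0)$. So it suffices to show $\psi_{y\ls}(0)\le pK(y)$. Let $i$ be the least index with $g_i(y)>\mu$. If there is none, then $\psi_{y\ls}(0)=0$. Otherwise $G_{y\ls}(M)\le(1-d)(M-1-i)^+$, so $\psi_{y\ls}(0)\le0.32r^{-i}$. On the other hand,
\[
pK(y)\ge p\mu/\varphi_i\ge p\mu(r-1)r^{-i}=q^2r^{-i}>0.45r^{-i}.
\]

\head{Step 3: Moves in (e).} Let $\ell=j+1$ and $\bar g=\max_{0\le i\le\min(j,z(y))}g_i(y)$. By~\eqref{eq:Llower}, the right side of (e) is at least
\[
B:=x+\bar g+\mu\ell-c .
\]
Consider a move $(\sigma,m)$ with $y\lo^x=w'\sigma$. It leads to a state $(w'',\ell')$, where $w''=w'\ls^n$ and $n\ge1$. By Lemma~\ref{lem:split}, the move is worth at most its reward plus $C_T(\emp,\ell')+\psi_{w''}(\ell')$.

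Every suffix $\rho$ of $y\lo^x$ satisfies $g(\rho)\le x+\bar g+(z(\rho)-j)^+$. In particular, $g(\sigma)\le x+\bar g$. If $\rho$ is a suffix of $w'$ with $z(\rho\ls^n)<\ell'+M$, then $z(\rho\sigma)\le j+M-2$, because $z(\sigma)+\ell'\le j$. As $g(\sigma)+g(\rho\ls^n)\le g(\rho\sigma)$, it follows that
\begin{equation}\label{eq:crude}
g(\sigma)+\psi_{w''}(\ell')\le x+\bar g+\E(M-2)^+\le x+\bar g+0.22 .
\end{equation}

\emph{Case 1: either $\ell'\ge1$, or $m\ge2$ and no bonus is paid.} By~\eqref{eq:reward} and~\eqref{eq:empty}, the reward plus $C_T(\emp,\ell')$ is at most $g(\sigma)+\mu\ell-2c$. By~\eqref{eq:crude}, the move is worth at most $B+0.22-c<B$.

\emph{Case 2: $\ell'=0$, $m\ge2$, and the bonus is paid.} Then $w''$ consists of stars, so $\psi_{w''}=0$. The move is worth at most $g(\sigma)+\mu\ell-c\le B$.

\emph{Case 3: $\ell'=0$ and $m=1$.} Then $z(\sigma)=j$. So $w'=y^{(j)}\lo^s$ for some $s\ge0$, and $g(\sigma)=x+g_j(y)-s$.

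If $s=0$, the move stops the race. By (a), it is worth at most $x+q+\mu j+g_j(y)+W(y[x,j])$, which is at most the right side of (e).

If $s\ge1$, any suffix $\rho\ls^n$ that contributes to $G_{w''}(M)$ has $z(\rho)\le M-2$ and gain at most $s+z(\rho)$. So $\psi_{w''}(0)\le0.24s+0.22<s$, and the move is worth less than $B$.
\end{proof}

\subsection{Uniqueness and Computation of the Root}

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
\emph{Finite approximation.} Let $\Gamma_n$ be the best long-run gain per race among cycle strategies that stop only at levels at most $n$. Start all strategies at $\ls^n$, which does not affect $\Gamma$ by Lemma~\ref{lem:bellman}. A restricted strategy can simulate an arbitrary one, except that it continues to level $0$ whenever the simulated strategy stops above level $n$. Both words then end in $n$ stars. So the last $n$ tokens of the two words always agree between cycles. Using $g_J\le J$, $\varphi_j\ge2^{j-1}$ and~\eqref{eq:stop}, we get
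\[
0\le\Gamma-\Gamma_n\le\max_{j>n}j/\varphi_j\le(n+1)2^{-n}.
\]

In the restricted problem only the last $n$ tokens matter, and $x$ can be capped at $n$. A race that reaches level $2n$ must descend to level $n$ before stopping, so it can be sent directly to position $(n,n)$. This is a finite average-reward decision problem with $O(n^23^n)$ states, in which time is counted in cycles. Under every stationary policy, $\ls^n$ is reachable from every word through $\A\Hh\A$ cycles, so there is a single recurrent class.

Such a problem has an optimal deterministic stationary policy, and its value is given by a linear program of size polynomial in the number of states~\cite[Chapters~8 and~11]{Put}. Each of the finitely many such policies has a value continuous in $\alpha$. So $\Gamma_n$ is continuous, and so is the uniform limit $\Gamma$. Taking $n=O(\log(1/\eta))$ gives the running time.

\emph{Growth.} Let $\xi=\alpha'-\alpha$, and let $W$, $L$ and $g$ refer to $\alpha$. With stake $\alpha'$, stop each race at the first permitted position where $L_y(x,j)=g_j(y)+W(y[x,j])$. At all earlier positions, $L_y(x,j)=pL_y(x,j+1)+qL_y(x+1,j-1)$. So the expected change of $L_y$ in one round is
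\[
\xi\big(L_y(x,j+1)-L_y(x+1,j-1)\big)\ge-0.32\xi .
\]
The inequality holds because from level $j+1$ one can wait for level $j-1$ and then copy any stopping rule, while $0\le W<0.32$.

A race lasts fewer than $2.85$ rounds in expectation. On $I$, the derivative of $d$ is $2pq/(q-p)^2\in(3.48,3.54)$. So the gain at $\alpha'$ is at least $g_J(y)-3.54\xi J$, and $\E J\le1$. Hence the expected gain of the race plus the expected final value of $W$ is at least $L_y(0,1)-4.46\xi$.

A race occurs with probability less than $0.105$. Of the four cycle probabilities, only $q$ decreases on $I$, and this costs at most $0.32\xi$. By~\eqref{eq:bellman}, the expected gain of a cycle plus the expected final value of $W$ is at least $W(y)+\alpha^2\Gamma(\alpha)-0.79\xi$. Summing over cycles gives
\[
\alpha'^2\,\Gamma(\alpha')\ge\alpha^2\Gamma(\alpha)-0.79\xi .
\]
Finally, $p^2\Delta=pq(q-p-d)$ has derivative at most $0.354\cdot0.06-0.2186\cdot5.48<-1.17$ on $I$. So $\Phi$ grows by at least $0.38\xi$.
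\end{proof}

\subsection{Evaluating the Series}\label{app:num}

\begin{proof}[Proof of Lemma~\ref{lem:num}]
Throughout, $\alpha$ is $0.3234235$ or $0.3234240$. Let $j_1<j_2<\cdots$ be the positions of the tokens $\lo\lz$ in $Y$, counting tokens from the right. The first $k$ of them take prescribed values with probability $(pq)^kq^{j_k}$. Put $f_{k,j}=(k-jd)^+/\varphi_j$. Then $K(Y)=\max_kf_{k,j_k}$, where an empty maximum is $0$. Hence
\[
\kappa=\sum_{k\ge1}\kappa_k,\qquad
\kappa_k=(pq)^k\sum_{j_1<\dots<j_k}q^{j_k}\Big(f_{k,j_k}-\max_{i<k}f_{i,j_i}\Big)^+ .
\]

\head{The first three terms.} At both values of $\alpha$, the nonzero $f_{k,j}$ with $k\le3$ and $j\ge k$ round as follows.
\begin{center}\small
\begin{tabular}{c|cccccccccc}
$k\backslash j$&1&2&3&4&5&6&7&8&9&10\\\hline
1&.704&.132&.0149\\
2&&.455&.149&.0490&.0145&.00294\\
3&&&.283&.109&.0425&.0161&.00580&.00188&.000476&.000026
\end{tabular}
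\end{center}
Reading off the positive differences gives
\begin{align*}
\kappa_1&=pq\,\big[qf_{1,1}+q^2f_{1,2}+q^3f_{1,3}\big],\\
\kappa_2&=(pq)^2\big[q^3(f_{2,3}-f_{1,2})+q^4(f_{2,4}-f_{1,3})+q^5f_{2,5}+2q^6f_{2,6}\big],\\
\kappa_3&=(pq)^3\big[q^6(2f_{3,6}-f_{1,3}-f_{2,5})+2q^7(f_{3,7}-f_{2,6})\\
&\hspace{5em}+3q^8f_{3,8}+7q^9f_{3,9}+12q^{10}f_{3,10}\big].
\end{align*}
The pairs contributing to $\kappa_2$ are $(2,3)$, $(3,4)$, $(4,5)$, $(4,6)$ and $(5,6)$. The triples contributing to $\kappa_3$ are $(3,5,6)$, $(4,5,6)$, $(4,6,7)$, $(5,6,7)$, and those with $j_1\ge4$, $j_2\ge7$ and $j_3\le10$. Substitution gives the following values, each within $10^{-8}$.
\begin{center}\small
\begin{tabular}{c|cccccc}
$\alpha$&$d$&$r$&$\kappa_1$&$\kappa_2$&$\kappa_3$&$\Delta$\\\hline
.3234235&.29619672&2.09192127&.11841326&.00071985&.00001044&.11914805\\
.3234240&.29619847&2.09191649&.11841286&.00071986&.00001044&.11914202
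\end{tabular}
\end{center}
At $0.3234240$, Proposition~\ref{prop:series} gives $\Gamma>\kappa_1+\kappa_2+\kappa_3>\Delta$, as required. At $0.3234235$,
\begin{equation}\label{eq:margin}
\kappa_1+\kappa_2+\kappa_3<\Delta-4.4\cdot10^{-6},
\end{equation}
and it remains to bound two error terms.

\head{The tail of the series.} We have $\varphi_{j+1}\ge r\varphi_j\ge2\varphi_j$ and $1+i\le2^i$. So if $k-jd\ge1-d$, then
\[
f_{k+i,j'}\le f_{k,j}\,r^{-(j'-j-i)}\qquad\text{for all }i\ge0\text{ and }j'\ge j+i .
\]
If $j_3\le7$, apply this at $(3,j_3)$: no index $k\ge4$ raises the maximum. Otherwise $j_4\ge9$ whenever $j_4$ exists, and applying it at $(4,9)$ gives $f_{k,j_k}\le f_{4,9}r^{9-j_4}$ for all $k\ge4$. Since $f_{4,9}<0.001902<f_{2,6}<f_{1,3}$, such a term raises the maximum only if $j_1\ge4$ and $j_2\ge7$. Summing over these $(j_1,j_2,j_3,j_4)$,
\[
\sum_{k\ge4}\kappa_k\le f_{4,9}(pq)^4q^9\sum p^{\,j_4-9}
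=f_{4,9}(pq)^4q^9\,\frac{3q+p}{q^4}<1.5\cdot10^{-6}.
\]

\head{The value of forking one's own blocks.} Let $Z_0=0$ and $Z_k=\max_{i\le k}(i-dj_i-2\mu)^+$. Summing over those $k$ for which $j_k$ exists,
\[
\varepsilon(Y)=\sum_k(Z_k-Z_{k-1})\Pr[M\ge j_k+3]=r^{-3}\sum_k(Z_k-Z_{k-1})\,r^{-j_k}.
\]
Here $Z_k=0$ for $k\le3$. Also $Z_4=2-6d$ if $j_4=4$, and $Z_4=0$ otherwise. Each later increment is at most $1-d$. Counting $r^{-j_k}$ as $0$ when $j_k$ does not exist, we have $\E r^{-j_k}=\big(pq\sum_{i\ge1}p^i\big)^k=p^{2k}$. Therefore
\[
\E\varepsilon(Y)\le r^{-3}\Big[(2-6d)\,p^8q^4+(1-d)\frac{p^{10}}{1-p^2}\Big]<1.7\cdot10^{-6},
\]
and $(1+q)\E\varepsilon(Y)<2.9\cdot10^{-6}$.

The two error terms total less than $4.4\cdot10^{-6}$. By~\eqref{eq:margin} and Proposition~\ref{prop:series}, $\Gamma<\Delta$ at $0.3234235$.
\end{proof}

\end{document}
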